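# Equivariant Ehrhart Theory of Orbit Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which orbit polytopes of the symmetric group admit an invariant nondegenerate hypersurface, which have a polynomial $H^*$-series, and which have an effective one. The answers are divisibility conditions on sums of consecutive coordinates of a vertex. Polynomiality and effectiveness are equivalent for every orbit polytope. Both are equivalent to the existence of the hypersurface, apart from one explicit family occurring in $\mathbb R^n$ for $n=9,15,27,\dots$. We also prove, for arbitrary lattice polytopes and groups, that an invariant nondegenerate hypersurface forces $H^*(1)$ to be a permutation character.

## 1 Introduction

Let a finite group $G$ act on a lattice polytope $P$, and let $\chi_{tP}$ be the permutation character on the lattice points of $tP$. Stapledon [Sta11] defined the $H^*$-series by
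$$\sum_{t\ge0}\chi_{tP}z^t=\frac{H^*(P;z)}{\det(I-z\rho)},$$
where $\rho$ is the action on the span of the cone over $P$. The series is *effective* if each coefficient is the character of a representation.

**Conjecture 1.1** ([Sta11, Conjecture 12.1])**.** *The following are equivalent.*

*(i) There is a $G$-invariant nondegenerate hypersurface with Newton polytope $P$.*

*(ii) $H^*(P;z)$ is effective.*

*(iii) $H^*(P;z)$ is a polynomial.*

The implications (i) ⇒ (ii) ⇒ (iii) hold [Sta23, Theorem 1.4]. Both converses fail in general, the first by an example of Santos and Stapledon [EKS, Theorem 1.2] and the second by recent examples of Clarke [Cla].

We decide all three conditions for $S_n$ acting on an *orbit polytope*
$$P_\lambda=\operatorname{conv}(S_n\cdot\lambda),\qquad \lambda=(\lambda_1\ge\dots\ge\lambda_n)\in\mathbb Z^n,\quad\lambda_1>\lambda_n.$$
Several cases were known. Ardila, Supina and Vindas-Meléndez [ASV] proved the conjecture for the standard permutahedron. Elia, Kim and Supina showed that (i) holds for hypersimplices, and that it fails when $P_\lambda$ has a rectangular 2-face with both side lengths odd [EKS, Theorems 3.60 and 3.56]. They asked whether such faces are the only cause of failure [EKS, Question 4.7]. Stapledon [Sta23] proved (i) for every polytope after dilation by $|G|$, and also studied dilates of the permutahedron.

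For $I\subseteq[n]$ write $\lambda(I)=\sum_{i\in I}\lambda_i$. Call $I$ *flat* if $\lambda$ is constant on it; the empty set is flat. An interval $I$ is *integral* if $|I|$ divides $\lambda(I)$. Its two *sides* are the set of positions before it and the set of positions after it.

**Definition 1.2.** An *obstruction* is a non-integral interval with at least one non-flat side. We call $\lambda$ *exceptional* if it has exactly one obstruction, the length $d$ of this obstruction is a power of two with $d\ge4$, one side is flat of size $d/2+1$, and the other side has size $2$.

**Theorem 1.3.** *Let $S_n$ act on $P_\lambda$.*

*(a) There is an invariant nondegenerate hypersurface with Newton polytope $P_\lambda$ if and only if $\lambda$ has no obstruction.*

*(b) $H^*(P_\lambda;z)$ is a polynomial if and only if it is effective, if and only if $\lambda$ has no obstruction or is exceptional.*

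*(c) Exceptional $\lambda$ exist if and only if $n=3\cdot2^k+3$ for some $k\ge1$.*

So Conjecture 1.1 holds for all orbit polytopes in $\mathbb R^n$ precisely when $n\notin\{9,15,27,\dots\}$. For example:

- Every edge of $P_{(4,2,2,2,0)}$ has even length, yet $\{1,2,3\}$ is an obstruction. Thus [EKS, Question 4.7] has a negative answer.
- If $\lambda$ has no obstruction or is exceptional, then the same is true of its positive multiples. Each of (i)–(iii) therefore passes to dilates, which answers [EKS, Question 4.8] for orbit polytopes.
- The vector $(212,212,212,212,212,212,2,2,0)$ is exceptional, so its orbit polytope satisfies (ii) but not (i).

Stapledon also conjectured that $H^*(P;1)$ is a permutation character whenever $H^*$ is effective [Sta11, Conjecture 12.2]. Clarke and Kölbl [CK] proved this for hypersimplices, with an explicit permuted set. We obtain the following general statement, without such a model.

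**Theorem 1.4.** *For any $P$ and $G$ satisfying (i), $H^*(P;1)$ is a permutation character.*

Section 2 collects background. Section 3.1 proves Theorem 1.3(a) by comparing $P_\lambda$ with a slice of a cube. Section 3.2 characterizes polynomiality and proves (c). Section 3.3 proves effectiveness in the exceptional case, and Section 3.4 proves Theorem 1.4. We close with questions in Section 4.

## 2 Background

### 2.1 The Equivariant Setup

We place $P$ at height one in a lattice $M'$ of rank $\dim P+1$ and put $V=M'\otimes\mathbb C$. The Ehrhart ring $S=\mathbb C[\operatorname{Cone}(P)\cap M']$ is Cohen–Macaulay by Hochster's theorem, and $X=\operatorname{Proj}S$ is the toric variety of $P$.

For $P_\lambda$ we take $M'=\{(x,t)\in\mathbb Z^n\times\mathbb Z:\sum x_i=t\lambda([n])\}$, so $V$ is the permutation representation. If $\sigma$ has cycle lengths $\ell_1,\dots,\ell_m$ and fixed polytope $P_\lambda^\sigma$, then
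$$H^*(P_\lambda;z)(\sigma)=\operatorname{Ehr}(P_\lambda^\sigma;z)\prod_j(1-z^{\ell_j}).\tag{1}$$

### 2.2 Nondegenerate Hypersurfaces

A Laurent polynomial is *smooth* if it and its partial derivatives have no common zero in the torus. We call $f=\sum_{v\in P}c_vx^v$ *nondegenerate* if its restriction $f|_F$ to every face $F$ is smooth. This is a Zariski open condition on the coefficients (see [Sta23, Section 1]). Condition (i) asks for a nondegenerate $f$ fixed by $G$. By Bertini's theorem, a general member of a linear system is smooth away from the base locus.

Put $U_f=\{\sum c_v\ell(v)x^v:\ell\in V^*\}\subseteq S_1$, and let $\Sigma_f\subseteq X$ be its zero scheme. It meets the torus orbit $O_F$ of a face $F$ in the singular points of $f|_F$. If $f$ is invariant with Newton polytope $P$, then $U_f\cong V^*\cong V$ as representations.

### 2.3 Orbit Polytopes

We use the following standard facts; see [Pos]. Let $\mu\in\mathbb Z^m$ be weakly decreasing. A point lies in $P_\mu$ exactly when it has the same coordinate sum as $\mu$ and, for every $p$, its $p$ largest coordinates sum to at most $\mu_1+\dots+\mu_p$.

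An ordered set partition $(B_1,\dots,B_r)$ of $[n]$ determines consecutive intervals $I_1,\dots,I_r$ with $|I_j|=|B_j|$. We say that $B_j$ *sits on* $I_j$. It also determines the face $\prod_jP_{\lambda_{I_j}}$, with the $j$th factor in the coordinates $B_j$, and every face arises this way. That factor is a point if $I_j$ is flat, and has dimension $|B_j|-1$ otherwise.

Let $L_\mu$ be the space of symmetric Laurent polynomials with exponents in $P_\mu$. It has two bases indexed by the weakly decreasing lattice points $\nu\in P_\mu$. One consists of the orbit sums $m_\nu$. The other consists of the products of elementary symmetric polynomials
$$e^\nu=e_1^{\nu_1-\nu_2}\cdots e_{m-1}^{\nu_{m-1}-\nu_m}e_m^{\nu_m}.$$
On the face of $(I_1,\dots,I_r)$, the polynomial $m_\nu$ restricts to $\prod_jm_{\nu_{I_j}}$ if $\nu$ lies on that face, and to $0$ otherwise. Hence **restriction to a face maps $L_\lambda$ onto $\bigotimes_jL_{\lambda_{I_j}}$.**

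Replacing $\lambda$ by $(-\lambda_n,\dots,-\lambda_1)$ gives an isomorphic polytope and exchanges left and right sides. We also use the following immediate observation.

**Lemma 2.1.** *Let $I$ be an obstruction, and let $q$ divide $|I|$ but not $\lambda(I)$. Cut $I$ into intervals of length $q$. Then one piece is an obstruction, and each side of it contains the corresponding side of $I$.*

## 3 Techniques

### 3.1 Comparison with Slices of Cubes

**Lemma 3.1.** *For integers $0<K<cm$, the slice $\{x\in[0,c]^m:\sum x_i=K\}$ admits a symmetric nondegenerate polynomial.*

*Proof.* Let $f$ be the polynomial $e_K$ in $cm$ variables, with each of $x_1,\dots,x_m$ substituted $c$ times. Thus $f=\sum_\nu\prod_i\binom c{\nu_i}x^\nu$, summed over the lattice points of the slice. By symmetry, $\partial f/\partial x_i$ is $c$ times the partial derivative of $e_K$ at any one copy of $x_i$. A singular point of $f$ would therefore give one of $e_K$, which is smooth by [EKS, Theorem 3.60].

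A face of the slice is obtained by setting some coordinates to $0$ or $c$. There $f$ restricts to a monomial, or to a monomial times a polynomial of the same kind. ∎

**Proposition 3.2.** *Let $\mu\in\mathbb Z^m$ be weakly decreasing and nonconstant, with $s$ entries equal to $\mu_1$ and $s'$ entries greater than $\mu_m$. Suppose that for each $s<i<s'$, the polytope $P_\mu$ contains a lattice point with $i$ entries $a$ and $m-i$ entries $b$, for some $a\ge b$. Then a general element of $L_\mu$ is smooth.*

*Proof.* We may assume $\mu_m=0$. By hypothesis $L_\mu$ contains $e_i^{a-b}e_m^b$, so $e_i$ vanishes on the base locus $Z$ of $L_\mu$ for all $s<i<s'$.

Let $Q\supseteq P_\mu$ be the slice of $[0,\mu_1]^m$ containing $\mu$. It is an orbit polytope, and its space of symmetric polynomials is $L_\mu\oplus L'$, where $L'$ is spanned by the $e^\nu$ with $\nu\in Q\setminus P_\mu$.

For such a $\nu$, some partial sum $\nu_1+\dots+\nu_p$ exceeds that of $\mu$. This cannot happen for $p\le s$ or $p\ge s'$. So there are $s<i\le p<j\le s'$ with $\nu_i>\mu_i\ge\mu_j>\nu_j$. Hence $\nu_{s+1}-\nu_{s'}\ge2$, and $e^\nu$ has at least two factors among $e_{s+1},\dots,e_{s'-1}$. Every element of $L'$ therefore vanishes to second order along $Z$.

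By Lemma 3.1, a general element of $L_\mu\oplus L'$ is smooth. Its component in $L_\mu$ is then nonsingular at every point of $Z$. Bertini's theorem handles the points outside $Z$. ∎

*Proof of Theorem 1.3(a).* Suppose $\lambda$ has no obstruction. It suffices to show, for each face, that a general element of $\bigotimes_jL_{\lambda_{I_j}}$ is smooth. If all the $I_j$ are integral, this space contains a monomial and Bertini's theorem applies.

Otherwise some interval $J=I_j$ is non-integral, and all the others are flat. We apply Proposition 3.2 to $\mu=\lambda_J$. Cutting $J$ after its $i$th element, for $s<i<s'$, gives two non-flat pieces. Each piece then has a non-flat side, so it is integral. The two averages give the required lattice point.

Conversely, let $I$ be an obstruction of length $d$, with sides $A$ and $C$. Let $f\in L_\lambda$, and let $g(x_I,y)$ be its restriction to the face $P_{\lambda_I}\times Q$, where $Q=P_{\lambda_A}\times P_{\lambda_C}$ has positive dimension.

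Put $\xi=(1,\omega,\dots,\omega^{d-1})$ with $\omega$ a primitive $d$th root of unity. The polynomial $g$ is symmetric and homogeneous of degree $\lambda(I)$ in $x_I$, and $\omega\xi$ is a cyclic shift of $\xi$. Since $\omega^{\lambda(I)}\ne1$, we get $g(\xi,y)=0$ for all $y$. For the same reason, the $d$ derivatives $\partial g/\partial x_k$, $k\in I$, evaluated at $(\xi,y)$ are all nonzero multiples of a single Laurent polynomial $\varphi(y)$ with exponents in $Q$.

If the coefficient of $\varphi$ at a vertex $v$ of $Q$ is zero, then $f$ is singular on the face $P_{\lambda_I}\times\{v\}$. Otherwise $\varphi$ has at least two terms, so it vanishes at some $y$ in the torus, and $g$ is singular at $(\xi,y)$. ∎

### 3.2 Locating the Poles

Let $K$ be a pointed rational cone in a lattice $\Lambda$, with an integral height function $t$ positive on $K\setminus\{0\}$. Put $E(z)=\sum_{v\in K\cap\Lambda}z^{t(v)}$, and fix a root of unity $\zeta$.

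A nonzero face $\Phi$ is *resonant* if the character $\zeta^t$ is trivial on $\Lambda_\Phi=\Lambda\cap\operatorname{span}\Phi$. This character then descends to $\Lambda/\Lambda_\Phi$. Let $\Gamma_\Phi(\zeta)$ be the value at this character of the rational generating function of the lattice points in the quotient cone $K/\Phi$.

The pole bound in the next lemma is essentially McMullen's [McM], and the formula is in the spirit of [BV]. For $\zeta=-1$, resonance is closely related to the odd faces of [Cla].

**Lemma 3.3.** *Let $D$ be the largest dimension of a resonant face, or $0$ if there is none. Then $E$ has a pole of order at most $D$ at $\zeta$. If $D>0$, then*
$$\lim_{z\to\zeta}(1-z/\zeta)^DE(z)=\sum_{\Phi\text{ resonant},\ \dim\Phi=D}c_\Phi\Gamma_\Phi(\zeta),\tag{2}$$
*where $c_\Phi>0$ does not depend on $\zeta$.*

*Proof.* Choose a lattice point $v_\Phi$ in the relative interior of each nonzero face, with $\zeta^{t(v_\Phi)}\ne1$ if $\Phi$ is not resonant. The relatively open simplicial cones spanned by chains of faces partition $K$. Each contributes a sum over its half-open parallelepiped, divided by $\prod(1-z^{t(v_\Phi)})$.

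Faces of resonant faces are resonant. So a chain contributes a pole of order at most $D$, and it affects the limit only if it begins with a complete flag of a resonant face $\Phi$ of dimension $D$. Let $N$ be the number of lattice points in the parallelepiped of that flag. The parallelepiped of the whole chain maps $N$-to-one onto that of its image in $K/\Phi$, and $\zeta^t$ is constant on the fibres.

The chain therefore contributes $N/\prod_{\Psi\text{ in the flag}}t(v_\Psi)$ times the generating function of its image, evaluated at $\zeta^t$. For a fixed flag, these images partition $K/\Phi$. Summing the positive factors over all flags of $\Phi$ gives $c_\Phi=\lim_{z\to1}(1-z)^D\sum_{v\in\Phi\cap\Lambda}z^{t(v)}$. ∎

Now let $K$ be the cone over $P_\lambda^\sigma$. Write $\operatorname{mult}(\zeta)$ for the number of cycles of $\sigma$ whose length $\ell$ satisfies $\zeta^\ell=1$. By (1), $H^*(\sigma)$ is a polynomial if and only if the pole of $E$ at every $\zeta$ has order at most $\operatorname{mult}(\zeta)$. Call a resonant face *large* if its dimension exceeds $\operatorname{mult}(\zeta)$.

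The faces of $K$ come from ordered set partitions whose blocks are unions of cycles. Such a face has dimension
$$1+\sum_{I_j\text{ not flat}}(\#\{\text{cycles in }B_j\}-1).$$
Let $g_j$ be the gcd of the cycle lengths in $B_j$. The span of the face contains a lattice point of height $t$ exactly when $g_j\mid t\lambda(I_j)$ for all $j$. Call $B_j$ *active* if $g_j\nmid\lambda(I_j)$.

**Lemma 3.4.** *(1) A large face has an active block, and each of its active blocks sits on an obstruction.*

*(2) Let $\Phi$ be a resonant face given by $(A,B,C)$, where $A$ or $C$ may be empty and $B$ is a single $d$-cycle sitting on an obstruction $I$. Suppose that each of $A,C$ that sits on a non-flat side contains a fixed point of $\sigma$. For $Y\in\{A,C\}$, put $p_Y(\omega)=1-\omega$ if $Y$ sits on a non-flat side, and $p_Y(\omega)=\prod_{\text{cycles }\gamma\subseteq Y}(1-\omega^{|\gamma|})$ otherwise. Then, provided no denominator vanishes,*
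$$\Gamma_\Phi(\zeta)=\frac1{\gcd(d,\lambda(I))}\sum_{\omega^d=1,\ \omega^{\lambda(I)}=\zeta^{-1}}\frac1{p_A(\omega)\,p_C(\omega^{-1})}.\tag{3}$$

*Proof.* (1) There are no large faces for $\zeta=1$. For $\zeta\ne1$, a resonant face has an active block $B_j$, and $I_j$ is non-integral. If $I_j$ is not an obstruction, then all other intervals are flat. In that case the order of $\zeta$ divides $g_j$, and the dimension is the number of cycles in $B_j$. This is at most $\operatorname{mult}(\zeta)$.

(2) Since $I$ is not flat, the inequality $\sum_{j\in W}x_j\le t(\lambda_1+\dots+\lambda_{|W|})$ is tight on $\Phi$ exactly when $W\subseteq A$ or $W\supseteq A\cup B$, and $W$ does not split a non-flat side. Hence $K/\Phi$ is the orthant in the following coordinates, to which we assign weights.

- If $A$ is on a flat side, take $t\lambda_1-x_j$ with $j\in\gamma$, of weight $|\gamma|$, for each cycle $\gamma\subseteq A$.
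- Otherwise take the single coordinate $t(\lambda_1+\dots+\lambda_{|A|})-\sum_Ax_j$, of weight $1$.
- For $C$ take the analogous nonnegative coordinates, with negative weights.

If $\Omega$ is the weighted sum of these coordinates, then $\sum_Bx_j=t\lambda(I)+\Omega$. The only congruence imposed by $\Lambda$ is that $d$ divides this number. So $\Lambda/\Lambda_\Phi$ is the sublattice where $g=\gcd(d,\lambda(I))$ divides $\Omega$. It has index $g$, because some weight is $\pm1$. The $g$ extensions of $\zeta^t$ to the full lattice are the characters $\omega^\Omega$ with $\omega$ as in (3). Averaging the generating function of the orthant over them gives (3). ∎

**Lemma 3.5.** *Let $d\ge4$ be a prime power, let $h\ge3$, and put $R(\omega)=(1-\omega)^{-h}(1-\omega^{-1})^{-1}$. The sums below run over the primitive $d$th roots of unity.*

*(1) If $\sum R(\omega)=0$, then $e^{2\pi i(h-1)/d}=(-1)^h$.*

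*(2) If $d$ is a power of two and $h\equiv d/2+1\pmod d$, then $\sum R(\omega)\frac{1-\omega}{1+\omega}\ne0$.*

*Proof.* For $\omega=e^{2i\phi}$ with $\phi=\pi b/d$, we have $R(\omega)=(2\sin\phi)^{-h-1}e^{i\psi_b}$, where $\psi_b=(h-1)(\pi/2-\phi)$.

(1) The conclusion says that $\cos\psi_1=0$. Suppose not. Since $\psi_1$ is a multiple of $\pi/2d$, we have $|\cos\psi_1|\ge1/d$. The sum is a positive multiple of $\sum_b\rho_b^{h+1}\cos\psi_b$, where $\rho_b=\sin(\pi/d)/\sin(\pi b/d)$ and $1\le b<d/2$ is prime to $d$. We show that the term $b=1$ dominates.

For $d=4$ it is the only term, and for $d=5$ we have $\rho_2^4<1/5$. For $d\ge7$ we have $\rho_2<0.555$ and $\rho_b\le\pi/2b$. These bounds give
$$\sum_{b\ge2}b\rho_b^4<0.66,\qquad\sum_{b\ge2}\rho_b^5<0.107<\tfrac19 .$$
If $d\le3(h-1)$, then $h\ge4$ and $d\sum_{b\ge2}\rho_b^{h+1}<\frac13(h-1)(0.555)^{h-4}\le1$, as needed.

If $d>3(h-1)$, put $y=(h-1)\pi/d<\pi/3$. For odd $h$ we have $|\cos\psi_1|=\cos y>1/2$. For even $h$ we have $|\cos\psi_b|=|\sin by|\le b\sin y$. In both cases $|\cos\psi_b|\le b|\cos\psi_1|$, and the first estimate applies.

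(2) Here $\frac{1-\omega}{1+\omega}=-i\tan\phi$, $\cos\psi_1=0$, and $\psi_{b+2}\equiv\psi_b+\pi\pmod{2\pi}$. So the sum is a nonzero multiple of
$$\sum_{b\text{ odd},\ 0<b<d/2}\frac{(-1)^{(b-1)/2}}{\sin^h\phi\,\cos\phi}.$$
For $d=4$ this has one term. For $d\ge8$, pair $b<d/4$ with $d/2-b$, which carries the opposite sign. The result is an alternating sum of the numbers $(\sin^{1-h}\phi-\cos^{1-h}\phi)/(\sin\phi\cos\phi)$. They are positive and strictly decreasing for $0<\phi<\pi/4$, so the sum is nonzero. ∎

**Theorem 3.6.** *$H^*(P_\lambda;z)$ is a polynomial if and only if $\lambda$ has no obstruction or is exceptional.*

*Proof.* If there is no obstruction, there are no large faces.

Suppose $\lambda$ is exceptional, with obstruction $I$ of length $d$ and flat left side of size $h=d/2+1$. By Lemma 2.1, $\lambda(I)\equiv d/2\pmod d$. In a large face, the only active block sits on $I$ and must be a single $d$-cycle. Thus $\zeta=-1$ and the dimension is at most $2$.

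Being large then forces dimension $2$ and $\operatorname{mult}(-1)=1$. So the face has the form $(A,B,C)$, where $C$ consists of two fixed points and all cycles in $A$ are odd. As $h$ is odd, so is the number of these cycles. The sum (3) runs over the primitive $d$th roots of unity, and replacing $\omega$ by $\omega^{-1}$ multiplies the summand by $\omega^{h-1}=-1$. Hence every $\Gamma_\Phi(-1)$ vanishes. By (2), the pole has order at most $1$, and $H^*$ is a polynomial.

Conversely, suppose that $H^*$ is a polynomial and that there is an obstruction. Then (2) vanishes whenever there is a large face.

*Step 1: every obstruction, say of length $d$, has a flat side whose size leaves a remainder of at least $3$ modulo $d$.*

Let $I$ be an obstruction of length $d$, let $\sigma$ be a $d$-cycle, and put $\zeta=e^{2\pi i\lambda(I)/d}$. Then $\operatorname{mult}(\zeta)=1$. Only the $d$-cycle by itself can be an active block. Merging the blocks on either side of it shows that the large faces of top dimension have the form in Lemma 3.4(2). Such a face has dimension $1+n-d-a-b\ge2$, where $a=\deg p_A$, $b=\deg p_C$, and one of $a,b$ equals $1$.

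Suppose that $a+b\le3$ for $I$. Then the same holds for all faces of top dimension. Up to conjugation, every summand in (3) is one of
$$\frac1{1-\omega},\qquad\frac1{|1-\omega|^2},\qquad\frac1{|1-\omega|^2(1-\omega)}.$$
These have positive real part, so (2) is nonzero, a contradiction.

Thus every obstruction has a flat side of size at least $3$. Extending $I$ into that side by a multiple of $d$ gives another obstruction, which proves the claim. In particular, obstructions have length at least $4$. By Lemma 2.1, no obstruction has even length and odd sum.

*Step 2: an obstruction of prime power length has length a power of two and a non-flat side of size $2$.*

Let $d=p^v$ be the length of some obstruction. Among obstructions of this length, let $h$ be the least size of a flat side, and put $k=n-d-h\ge2$. At most two obstructions attain $h$. Let $p^u$ be the largest denominator of their averages.

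Take $\sigma$ to be a $d$-cycle and $\zeta$ of order $p^u$. The large faces of top dimension have dimension $k$, and they come from those of these obstructions whose denominator is $p^u$. Add (2) over all $\zeta$ of order $p^u$. For each face, $\omega$ in (3) then runs once over the primitive $d$th roots of unity. The total is therefore a positive multiple of $\sum R(\omega)$, which must vanish.

We apply Lemma 3.5(1). For odd $p$ it would give $h\equiv1\pmod d$, contradicting Step 1. So $p=2$, and
$$h\equiv d/2+1\pmod d.\tag{4}$$

Now take $\sigma$ to be a $d$-cycle times a disjoint transposition, with the same $\zeta$. Then $\operatorname{mult}(\zeta)$ is $2$ if $u=1$, and $1$ otherwise. An active block containing the transposition has even length and odd sum, so it cannot occur in a large face.

Suppose $k>\operatorname{mult}(\zeta)$. Then the large faces of top dimension come from the same obstructions as before, with the transposition on the flat side. Adding (2) over $\zeta$ gives a positive multiple of $\sum R(\omega)\frac{1-\omega}{1+\omega}$, which is nonzero by Lemma 3.5(2). This contradiction shows that $k=2$ and $u=1$.

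*Step 3: $\lambda$ is exceptional.*

By Lemma 2.1, every obstruction contains one whose length is a prime power dividing its own length. So every obstruction has a non-flat side of size $2$. By symmetry, we may assume that one of them ends at $n-2$. Then $\lambda_1=\lambda_2$, so all obstructions end at $n-2$, and there is at most one of each length.

The shortest one has prime power length $d$. By Step 2, $d$ is a power of two and the sum is $d/2$ modulo $d$. If its flat side had size $h\ge d$, extending it by $d$ would give an obstruction of length $2d$ whose average has denominator $4$. This contradicts $u=1$. So (4) gives $h=d/2+1$, and $n-2=3d/2+1<2d$.

The length of any obstruction is divisible by a power of two that is at least $d$. It therefore equals $d$, and the obstruction is unique. ∎

*Proof of Theorem 1.3(c).* An exceptional $\lambda$ has $n=3d/2+3$. Conversely, given such an $n$, put $a=\frac12\operatorname{lcm}(1,\dots,n-2)$ and $\lambda=(a+2,\dots,a+2,2,2,0)$. An obstruction must end at $n-2$ and have length not dividing $a$. Since $d\le n-2<2d$, the only such length is $d$. ∎

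### 3.3 Hypersurfaces with Isolated Singularities

Stapledon obtains effectiveness from the quotient $S/(U_f)$ when $\Sigma_f$ is empty [Sta23]. For exceptional $\lambda$ no such $f$ exists, so we extend his argument to finite $\Sigma_f$.

**Lemma 3.7.** *Suppose $H^*(P;z)$ is a polynomial. Let $f$ be invariant with Newton polytope $P$. Suppose that $\Sigma=\Sigma_f$ is finite and nonempty, and that $S_t\to H^0(\Sigma,\mathcal O_\Sigma(t))$ is surjective for all $t\ge2$. Then $H^*(P;z)$ is effective.*

*Proof.* Let $\mathsf K_j$ be the Koszul homology of $U_f$ on $S$. The ideal $(U_f)$ contains a homogeneous regular sequence $\theta$ of length $\dim V-1$. By [BH, Theorem 1.6.16], $\mathsf K_j=0$ for $j\ge2$ and $\mathsf K_1\cong\operatorname{Hom}(S/(U_f),S/(\theta))$. As $S/(\theta)$ has depth one, $\mathsf K_1$ has no nonzero submodule of finite length. Taking Euler characteristics gives $H^*_t=[(\mathsf K_0)_t]-[(\mathsf K_1)_t]$.

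Let $\mathcal K_j$ be the associated sheaves, which are supported on $\Sigma$. Put
$$\Delta_t=[H^0(\mathcal K_0(t))]-[H^0(\mathcal K_1(t))].$$
For large $t$ we have $\Delta_t=H^*_t=0$. The product of the $G$-translates of a general element of $S_1$ is invariant and vanishes nowhere on $\Sigma$. So $\Delta_t$ is periodic, and hence identically zero.

For $t\ge2$, the space $(\mathsf K_0)_t$ surjects onto $H^0(\mathcal K_0(t))$, while $(\mathsf K_1)_t$ injects into $H^0(\mathcal K_1(t))$. Thus $H^*_t=H^*_t-\Delta_t$ is effective. Finally, $H^*_0$ is trivial and $H^*_1=[S_1/U_f]$. ∎

For the rest of this subsection, $\lambda$ is exceptional. Its obstruction $B$ has length $d=2\delta$, flat left side $A$ of size $h=\delta+1$, and right side $C=\{n-1,n\}$. Put $c=\lambda_1$, and let $b\in\frac12+\mathbb Z$ be the average of $\lambda$ on $B$. Since $C$ is integral, we can write $\lambda_{n-1}=\gamma+\varepsilon$ and $\lambda_n=\gamma-\varepsilon$ with integers $\gamma$ and $\varepsilon\ge1$.

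**Lemma 3.8.** *For $0<r<d$, the first $r$ entries of $\lambda_B$ sum to at least $rb+r(d-r)/2$. Moreover, $b-\gamma\ge\delta-\frac12+\varepsilon$ and $c-b>d+3$.*

*Proof.* Every proper subinterval of $B$ is integral. Let $a_r$ be the average of the first $r$ entries of $\lambda_B$, and suppose that $s$ of its entries are maximal.

For $r\ge s$ we have $a_r>\dots>a_{d-1}>b$, so $a_r-b\ge d-r-\frac12\ge(d-r)/2$. For $r<s$, the same argument from the other end shows that the last $d-r$ entries have average at most $b-r/2$. Either inequality gives the first claim. Its case $r=d-1$ gives $b-\lambda_{n-2}\ge\delta-\frac12$, which implies the second.

The extensions of $B$ to the left by one and by two places are integral. So the positive integer $d(c-b)$ is divisible by $(d+1)(d+2)$, which gives the third claim. ∎

Call a vector *separated* if its entries on $A$ exceed those on $B$, which in turn exceed those on $C$. With superscripts denoting repetition, Lemma 3.8 shows that
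$$\nu'=\big(c^{h-1},\,c-\delta,\,(b+\tfrac12)^d,\,\gamma,\gamma\big),\qquad\nu''=\big(c^h,\,(b-\tfrac12)^d,\,\gamma+\tfrac\delta2,\gamma+\tfrac\delta2\big)$$
are separated lattice points of $P_\lambda$.

**Proposition 3.9.** *If $\lambda$ is exceptional, then $H^*(P_\lambda;z)$ is effective.*

*Proof.* We verify the hypotheses of Lemma 3.7. Let $f\in L_\lambda$ be general, and let $F$ be the face of $(A,B,C)$.

*Step 1: the support of $\Sigma$.*

Proposition 3.2 applies to $\lambda_J$ for every non-flat interval $J$. Indeed, the two pieces of a cut are integral as in Section 3.1, unless one of them is $B$. This happens only for $J=B\cup C$, where the last $d+2$ entries of $\nu''$ supply the required point. A face that is not a translate of $F$ has either only integral intervals or just one non-flat interval. So $f$ is smooth on every such face.

Up to a monomial, $f|_F=\sum_\nu e^\nu(x_B)\,g_\nu(x_C)$ with independent general $g_\nu\in L_{\lambda_C}$. The space $L_{\lambda_C}$ contains a monomial. For $0<r<d$, the space $L_{\lambda_B}$ contains a product of powers of $e_r$ and $e_d$. So every singular point lies where $\eta_r:=e_r(x_B)$ vanishes for all $0<r<d$. There $x_B$ is, up to scaling, an ordering of the $d$th roots of unity.

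Near such a point, scale so that $e_d(x_B)$ is constant, and put $u=x_{n-1}/x_n$. Then $(\eta,u)$ are local coordinates on $O_F$, and
$$f|_F=g(u)\eta_\delta+\sum_{r+r'\equiv\delta\ (\mathrm{mod}\ d)}g_{rr'}(u)\,\eta_r\eta_{r'}+O(\eta^3).$$
All the quadratic terms shown occur. Indeed, the sum of the $j$ largest entries of an exponent of $e_re_{r'}$ exceeds $j$ times its mean by at most $2j(d-j)/d\le j(d-j)/2$, so Lemma 3.8 applies.

The function $g$ has $2\varepsilon$ nonzero roots, all simple, and no $g_{rr'}$ vanishes at them. The singular points are therefore given by $\eta=0$ and $g(u)=0$. The Hessian at each is nondegenerate, since it pairs $u$ with $\eta_\delta$, and each other $\eta_r$ with $\eta_{\delta-r}$ (indices modulo $d$). In particular, $\Sigma$ is finite and nonempty.

*Step 2: the local rings of $\Sigma$.*

The facets containing $F$ are $x_j\le c$ for $j\in A$, and $x_{n-1}+x_n\ge2\gamma$. So $X$ is smooth along $O_F$. At a point of $\Sigma\cap O_F$ it has local coordinates $(\eta,u,y,w)$, where $y_j=1/x_j$ for $j\in A$ and $w=x_n$. In a suitable trivialization, a monomial $x^\nu\in S_t$ equals
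$$y^\alpha w^\beta u^{\nu_{n-1}}x_B^{\nu_B},\qquad\alpha_j=tc-\nu_j,\quad\beta=\nu_{n-1}+\nu_n-2t\gamma.$$
Call $|\alpha|+\beta$ its *order* along $F$. If $\nu$ is separated, its order along every other translate of $F$ is strictly larger.

By Step 1, the equations $\partial_\eta f=\partial_uf=0$ can be solved for $(\eta,u)$ in terms of $(y,w)$. Substituting into $f$ gives a function $\tilde f(y,w)$. The local ring of $\Sigma$ is a quotient of
$$\mathbb C\{y,w\}/(y_j\partial_{y_j}\tilde f,\ w\partial_w\tilde f).$$

Give $\eta_r,u,y_j,w$ the weights $r,0,-1,1$ modulo $d$. Every term of $f$ has weight $\delta$, and by uniqueness of the solution so does every term of $\tilde f$. Hence $\tilde f$ has no terms of degree less than $\delta$.

Now replace $f$ by $f+T(m_{\nu'}+m_{\nu''})$. This leaves $f|_F$ unchanged. Since $\nu'$ and $\nu''$ are separated of order $\delta$, it adds $T(\kappa\sum_jy_j^\delta+\kappa'w^\delta)$ to the degree $\delta$ part of $\tilde f$, with $\kappa,\kappa'\ne0$. The logarithmic derivatives of this added form generate the ideal $(y_j^\delta,w^\delta)$, whose quotient is spanned by the monomials with all exponents less than $\delta$. This spanning property is an open condition involving finitely many degrees.

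So for all but finitely many $T$, the conclusions of Step 1 persist and the following holds. At each point of $\Sigma\cap O_F$, the associated graded ring of $\mathcal O_\Sigma$ is spanned by the $y^\alpha w^\beta$ with all $\alpha_j,\beta<\delta$. Fix such a $T$.

*Step 3: surjectivity.*

Fix $t\ge2$ and $\alpha,\beta$ with entries less than $\delta$. It suffices to find separated lattice points $\nu\in tP_\lambda$ with these values of $\alpha,\beta$, whose factors $u^{\nu_{n-1}}x_B^{\nu_B}$ span all functions on the finite set $\Sigma\cap O_F$. Indeed, these monomials have higher order along the other translates of $F$. Together with their translates, they then span each graded piece of the filtration of $H^0(\mathcal O_\Sigma(t))$ by powers of the nilradical.

On $C$, take all pairs with sum $2t\gamma+\beta$ whose entries are within $\varepsilon$ of their mean. These give at least $2\varepsilon$ consecutive powers of $u$, which span the functions on the roots of $g$.

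On $B$, the mean must be $\bar\nu=tb+(|\alpha|-\beta)/d$. Take all vectors with this mean of the form $a+(q,\dots,q)$, where $q\in\mathbb Z$ and $0\le a_k<k$ for $k=1,\dots,d$. The monomials $x^a$ generate the polynomial ring over the symmetric polynomials, so they span the functions on the orderings of the $d$th roots of unity. The product $x_1\cdots x_d$ is constant on that set. Hence our vectors span all such functions with the required behaviour under scaling.

It remains to check that the resulting $\nu$ are separated and lie in $tP_\lambda$. We have $|\alpha|\le\delta^2-1$, so $tb-\frac12<\bar\nu<tb+\frac\delta2$. The entries of $\nu$ therefore satisfy the following bounds.

- On $A$ they lie in $[tc-\delta+1,\,tc]$.
- On $B$ they lie in $[\bar\nu-\frac{d-1}2,\,\bar\nu+d-1]\subset(tb-\delta,\,tb+\frac\delta2+d-1)$.
- On $C$ they lie in $[t\gamma-\varepsilon,\,t\gamma+\frac{\delta-1}2+\varepsilon]$.

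Lemma 3.8 gives $t(c-b)>2d+6$ and $t(b-\gamma)\ge2\delta-1+2\varepsilon$, so $\nu$ is separated.

The entries on $B$ differ by less than $d$. So for $0<r<d$, the $h+r$ largest entries of $\nu$ sum to at most
$$tch-|\alpha|+r\bar\nu+r(d-r)\le t\Big(ch+rb+\frac{r(d-r)}2\Big)\le t(\lambda_1+\dots+\lambda_{h+r}).$$
The remaining inequalities for $tP_\lambda$ follow from $\alpha,\beta\ge0$ and $t\gamma-\varepsilon\ge t\lambda_n$. Theorem 3.6 and Lemma 3.7 now finish the proof. ∎

*Proof of Theorem 1.3(b).* An effective series is a polynomial. Theorem 3.6 describes the polynomial cases. Each of them is effective, by part (a) and (i) ⇒ (ii) if there is no obstruction, and by Proposition 3.9 otherwise. ∎

### 3.4 Perturbing a Fibre

The next lemma adapts the idea of invariant Morse approximation from singularity theory; compare [Rob].

**Lemma 3.10.** *Let $V$ be a representation of a finite group $G$, and let $\varphi:(V,0)\to(V,0)$ be an equivariant holomorphic germ with an isolated zero. Then $\mathcal O_{V,0}/(\varphi)$ is a permutation representation.*

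*Proof.* We induct on the dimension of this algebra. The zero schemes of $\varphi-\epsilon\cdot\mathrm{id}$ near $0$ form a complete intersection that is finite over a small $\epsilon$-disc. The family is therefore flat, and the character of its fibres is constant.

For small general $\epsilon$, the origin is a simple zero and contributes the trivial character. Every other zero has smaller multiplicity than $\varphi$, and defines a germ of the same kind for its stabilizer. By the inductive hypothesis, its orbit contributes a character induced from a permutation character. ∎

*Proof of Theorem 1.4.* Let $f=\sum c_vx^v$ be invariant and nondegenerate. Then $U_f$ is spanned by a linear system of parameters, so $S\cong S/(U_f)\otimes\operatorname{Sym}U_f$ equivariantly. Consider the corresponding map
$$\theta:\operatorname{Spec}S\to V,\qquad\theta(x)=\sum_vc_vx^v\,v.$$
The coordinate ring of its fibre over any $G$-fixed vector has character $H^*(P;1)$.

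Take the fibre over the sum of the vertices of $P$. On the torus orbit of a proper face of the cone, $\theta$ takes values in the span of that face, which misses this vector. So the fibre lies in the open torus. At each of its points, the exponential map identifies a neighbourhood with a neighbourhood of $0$ in $V^*\cong V$, equivariantly for the stabilizer. By Lemma 3.10, the coordinate ring of the fibre is a sum of representations induced from permutation representations. ∎

## 4 Further Questions

**Question 4.1.** What replaces Theorem 1.3 for weight polytopes of other root systems? Does polynomiality still imply effectiveness?

**Question 4.2.** Theorem 1.4 applies to every $\lambda$ without an obstruction. Is $H^*(P_\lambda;1)$ also a permutation character for exceptional $\lambda$?

**Question 4.3.** When $\lambda$ has no obstruction, is there a combinatorial $S_n$-set with character $H^*(P_\lambda;1)$, extending the decorated ordered set partitions of [EKS] and [CK]?
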